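\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\floor}[1]{{\lfloor #1\rfloor}}
\newcommand{\ceil}[1]{{\lceil #1\rceil}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{On Point Sets of Reflexivity $4n/15$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The {\em reflexivity} of a planar point set is the least number of
  reflex vertices in a simple polygon with that vertex set. Arkin,
  Fekete, Hurtado, Mitchell, Noy, Sacrist\'an, and Sethia conjectured
  that its maximum $\rho(n)$ over all sets of $n$ points grows like
  $n/4$. We disprove this conjecture by showing that
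  $\rho(n)\geq\floor{4n/15}$ for every $n\geq 3$. Our point sets have at
  most four convex layers, and we determine their reflexivity up to an
  additive constant. The proofs are elementary and use no computer
  search.
\end{abstract}

\section{Introduction}

In this paper we ask how many reflex vertices a set of points can force
on a simple polygon. Let $S$ be a set of $n\geq 3$ points in the plane,
no three on a line. A {\em polygonalization} of $S$ is a simple polygon
with vertex set $S$, and a vertex is {\em reflex} if its interior angle
exceeds $\pi$. The {\em reflexivity} $\rho(S)$ is the least number of
reflex vertices in a polygonalization of $S$, and
$\rho(n)=\max_{|S|=n}\rho(S)$.

These quantities were introduced by Arkin et al.~\cite{AFH}. Their main
combinatorial theorem is that $\rho(S)\leq\ceil{n_I/2}$, where $n_I$
points of $S$ are interior to the convex hull $\CH(S)$. For $n\geq 6$
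they show that equality holds for the {\em double circle}, a set with
$n_I=\floor{n/2}$ interior points, each close to its own hull edge. Hence
\begin{equation}\label{eq:old}
  \floor{(n+2)/4}\leq\rho(n)\leq\ceil{n/2}\qquad(n\geq 6).
\end{equation}
They conjectured that $\rho(n)=\floor{n/4}$. In view of
\eqref{eq:old}, the rounding cannot be taken literally; the substance of
the conjecture is the constant $1/4$. We show that this constant is
wrong.

\paragraph{Related Work.}
Ackerman, Aichholzer, and Keszegh~\cite{AAK} lowered the upper bound to
$3n/7+O(1)$ and, with the help of a computer, to $5n/12+O(1)$. To our
knowledge, the constant in the lower bound has not been improved
since~\cite{AFH}. In support of the conjecture, it was proved there that
$\rho(S)\leq\ceil{n/4}$ whenever $S$ has two convex layers.

Our construction uses two familiar devices. The first is to arrange flat
copies of a small configuration along a convex curve, as in the
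almost-convex polygons of Hurtado and Noy~\cite{HN}. The second is to
pierce all triangles of a point set by points placed near its members,
as done by Katchalski and Meir~\cite{KM} and by Czyzowicz, Kranakis, and
Urrutia~\cite{CKU}. We combine them with a particular configuration of
eight points, and with a weight function that reduces the lower bound to
two local inequalities.

\paragraph{Summary of Main Results.}
\begin{itemize}
\item We prove that $\rho(n)\geq\floor{4n/15}$ for all $n\geq 3$
  (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Thus $\rho(n)$
  exceeds the conjectured value by at least $n/60-1$. Already
  $\rho(36)\geq 10$.
\item The analysis is tight: our sets have reflexivity $4n/15+O(1)$
  (Theorem~\ref{thm:tight}).
\item The sets have at most four convex layers, so the two-layer bound
  of~\cite{AFH} does not extend to four layers
  (Corollary~\ref{cor:layers}).
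\end{itemize}

\section{Preliminaries}

We regard a polygon $P$ as a closed region and write $r(P)$ for its
number of reflex vertices. An $x$-monotone polygonal chain is a {\em
  cup} if its slopes increase from left to right, and a {\em cap} if
they decrease; a single point or segment is both. The {\em inner}
vertices of a chain are those other than its ends. The {\em layers} of
$S$ are obtained by repeatedly removing the vertices of the convex hull.

A {\em cut} is a chord of $\CH(S)$ that contains no point of $S$. A
family of pairwise disjoint cuts divides $\CH(S)$ into convex {\em
  cells}. If $P$ is a polygonalization of $S$, then each cut meets $P$
in a set of disjoint segments, which we call {\em doors}. The doors
divide $P$ into simple polygons, called {\em pieces}. A piece $Q$ with
$d(Q)$ doors on its boundary has {\em weight}
\[
  w(Q)=3r(Q)+4-2d(Q),
\]
and the weight of a cell is the total weight of the pieces in it.

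\begin{lemma}\label{lem:sum}
The weights of all cells add up to $3r(P)+4$.
\end{lemma}

\begin{proof}
  Suppose there are $d$ doors. They are disjoint chords of a simple
  polygon, so there are $d+1$ pieces, and each door bounds two of them.
  The endpoints of a door are convex vertices of these pieces. The sum
  is therefore $3r(P)+4(d+1)-4d$.
\end{proof}

\section{Combinatorial Bounds}

Our main result is the following.

\begin{theorem}\label{thm:main}
If $m\geq 2$ and $8m\leq n\leq 10m-4$, then $\rho(n)\geq (n-2m)/3$.
\end{theorem}

We first describe the point sets and their cuts. We then bound the
weights of the two kinds of cells that arise, and apply
Lemma~\ref{lem:sum}.

\subsection{The Point Sets}
\label{sec:sets}

Let $G$ be the set of eight points shown in Figure~\ref{fig:G}:
\[
\begin{array}{llll}
p_1=(-6,0), & p_2=(-5,3), & p_3=(-4,2), & p_4=(-1,4),\\
p_5=(1,4),  & p_6=(4,2),  & p_7=(5,3),  & p_8=(6,0).
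\end{array}
\]
It is symmetric about the $y$-axis.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{6mm}
\begin{picture}(14,5.6)(-7,-0.6)
\put(-6,0){\circle*{0.25}}\put(-6.9,-0.1){$p_1$}
\put(-5,3){\circle*{0.25}}\put(-5.9,3){$p_2$}
\put(-4,2){\circle*{0.25}}\put(-3.7,1.6){$p_3$}
\put(-1,4){\circle*{0.25}}\put(-1.3,4.4){$p_4$}
\put(1,4){\circle*{0.25}}\put(0.8,4.4){$p_5$}
\put(4,2){\circle*{0.25}}\put(3.1,1.6){$p_6$}
\put(5,3){\circle*{0.25}}\put(5.3,3){$p_7$}
\put(6,0){\circle*{0.25}}\put(6.3,-0.1){$p_8$}
\end{picture}
\caption{The configuration $G$.}
\label{fig:G}
\end{figure}

\begin{fact}\label{fact:G}
  Let $a<b<c$. Then $p_b$ lies strictly below the segment $p_ap_c$ if
  $(a,b)=(2,3)$ or $(b,c)=(6,7)$, and strictly above it otherwise.
\end{fact}

\begin{proof}
  By symmetry, assume that $b\leq 4$. The slope of $p_1p_2$ is $3$, and
  every slope $p_2p_c$ is smaller. The slopes of $p_1p_3$ and $p_2p_3$
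  are $1$ and $-1$, and every slope $p_3p_c$ lies in $[-1/5,2/3]$. Every
  slope $p_ap_4$ is positive, and no slope $p_4p_c$ is.
\end{proof}

Fix $m\geq 2$ and a small $\eps>0$. For $1\leq i\leq m$, the {\em
  cluster} $K_i$ is the image of $G$ under the orientation-preserving
affine map
\[
  \varphi_i(x,y)=(i+\eps x,\; i^2+2i\eps x+\eps^2y).
\]
For $1<i<m$ we add the two {\em guards}
$\bigl(i\pm\eps,\,(i\pm\eps)^2+\frac12\bigr)$. The cluster $K_i$ and
its guards, if any, form {\em column} $i$. Let $L_i$ and $R_i$ be the
unions of the columns to its left and to its right. The union of all
columns is a set $T_m$ of $10m-4$ points.

\begin{fact}\label{fact:pos}
For all sufficiently small $\eps$, the following hold.
\begin{enumerate}
\item[(a)] If $q\in T_m\setminus K_i$ and $(x,y)=\varphi_i^{-1}(q)$,
  then $y>10|x|+100$. In particular, $q$ lies above every line through
  two points of $K_i$.
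\item[(b)] Any three points from different columns, taken from left to
  right, are in counter-clockwise order.
\item[(c)] The guards of column $i$ are interior to every triangle with
  one vertex in each of $L_i$, $K_i$, $R_i$.
\item[(d)] The line through the guards of column $i$ has $K_i$ strictly
  below it and $L_i\cup R_i$ strictly above it.
\end{enumerate}
\end{fact}

\begin{proof}
  As $\eps\to 0$, the points of $K_j$ tend to $(j,j^2)$ and its guards
  tend to $(j,j^2+\frac12)$. Put $h_i(X,Y)=Y-2iX+i^2$. Then $h_i$ tends
  to $(j-i)^2$ on $K_j$, and to $(j-i)^2+\frac12$ on its guards. Since
  $\varphi_i^{-1}(X,Y)=((X-i)/\eps,\,h_i(X,Y)/\eps^2)$, we get (a).
  The line in (d) is $h_i=\frac12+\eps^2$, which gives (d). In the
  limit, a segment from $L_i$ to $R_i$ has height at least $i^2+1$ at
  abscissa $i$. This gives (b) and (c).
\end{proof}

We fix such an $\eps<1/14$. By Facts~\ref{fact:G} and~\ref{fact:pos},
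no three points of $T_m$ are collinear.

Let $S$ be obtained from $T_m$ by deleting any set of guards, possibly
empty. We cut $\CH(S)$ along the vertical lines with abscissae
$i+\frac12$ ($1\leq i<m$) and along the lines
$\ell_i=\varphi_i(\{y=5\})$ ($1\leq i\leq m$). By
Fact~\ref{fact:pos}(a), $\ell_i$ separates $K_i$ from the rest of $S$,
and it meets $\CH(S)$ only within $\varphi_i(\{|x|<7\})$. The cuts are
therefore pairwise disjoint. Each column has two cells: a {\em lower
  cell} containing its cluster, and an {\em upper cell} containing its
remaining guards.

In the next two subsections, $P$ is an arbitrary polygonalization of $S$.

\subsection{Lower Cells}

In the coordinates of $G$, all edges that leave a cluster go almost
vertically upwards. We first study the limiting picture.

A {\em trivial arc} is the upward vertical ray from a point of $G$. A
{\em nontrivial arc} is a simple curve consisting of a polygonal path on
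at least two points of $G$ and the upward rays from its two ends. The
{\em inside} of a nontrivial arc is the component of its complement
that contains all sufficiently high points between the two rays. A
trivial arc has empty inside, and inside angle $0$ at its vertex.

An {\em arc system} is a set of pairwise disjoint arcs whose vertices
cover $G$. An arc of the system is {\em even} or {\em odd} according to
the parity of the number of arcs that have it in their inside. A vertex
is {\em reflex} if its arc is even and its inside angle exceeds $\pi$,
or if its arc is odd and its inside angle is less than $\pi$.

\begin{lemma}\label{lem:arcs}
  If an arc system has $\alpha$ even arcs, $\beta$ odd arcs, and $r$
  reflex vertices, then $3r+2\alpha-2\beta\geq 8$.
\end{lemma}

\begin{proof}
  The path of an even arc without reflex vertices is a cup, and we call
  the arc itself a cup. A trivial odd arc is a {\em spike}; it has one
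  reflex vertex. On a nontrivial odd arc, every vertex of the convex
  hull of the arc is reflex, including the leftmost and the rightmost
  one. Hence $e=r-\beta$ is nonnegative, and we must show that
  \[
    3e+2\alpha+\beta\geq 8 .
  \]
  Since $\alpha\geq 1$, this is clear if $e\geq 2$.

  \medskip
  {\bf Case 1: $e=0$.}
  Every arc is a cup or a spike. No cup is inside another arc, since the
  innermost such arc would be odd, and a spike has empty inside. So the
  cups have disjoint $x$-ranges, and each spike lies above a cup.
  Counting the points of $G$, we get
  \[
    2\alpha+\beta=8+\#\{\mbox{one-point cups}\}
                   -\#\{\mbox{inner vertices of cups}\}.
  \]
  By Fact~\ref{fact:G}, only $p_3$ and $p_6$ can be inner vertices of a
  cup. If $p_3$ is one, then its cup begins at $p_2$, and $p_1$ must be
  a one-point cup. Symmetrically, if $p_6$ is one, then $p_8$ is a
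  one-point cup. Thus $2\alpha+\beta\geq 8$.

  \medskip
  If $e=1$, then exactly one arc, $\gamma$, is neither a cup nor a
  spike. In the two remaining cases we assume, for a contradiction, that
  $2\alpha+\beta\leq 4$.

  \medskip
  {\bf Case 2: $e=1$ and $\gamma$ is odd.}
  Then $\gamma$ has exactly two reflex vertices, $\alpha=1$, and there
  is at most one spike. The even arc is a cup that encloses all other
  arcs, so its path is the segment $p_1p_8$. Hence $\gamma$ contains at
  least five of $p_2,\ldots,p_7$, and by symmetry we may assume that it
  contains $p_2$ and $p_3$. All its other vertices are above the line
  $p_2p_3$. So $p_2$, $p_3$, and the rightmost vertex of $\gamma$ are
  three reflex vertices, a contradiction.

  \medskip
  {\bf Case 3: $e=1$ and $\gamma$ is even.}
  Then $\gamma$ has exactly one reflex vertex, $z$. We write $u<v$ if
  $u$ is to the left of $v$. Let $s<t$ be the ends of the path of
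  $\gamma$. The rest of the system is one of the following:
  \begin{enumerate}
  \item[(A)] at most two spikes, which are inside $\gamma$, so that
    their vertices $v$ satisfy $s<v<t$;
  \item[(B)] a single cup $\sigma$. Neither of $\gamma,\sigma$ is inside
    the other, so $\sigma$ lies entirely to the left of $s$ or entirely
    to the right of $t$.
  \end{enumerate}
  In both situations we have:
  \begin{enumerate}
  \item[(i)] $\gamma$ has at least four vertices other than $p_3$ and
    $p_6$;
  \item[(ii)] a point of $G$ that lies below an edge of $\gamma$ is a
    vertex of $\gamma$.
  \end{enumerate}
  For (i), note that at most two of the six points in question are on
  spikes or on $\sigma$, since none of them can be an inner vertex of
  $\sigma$. For (ii), note that the upward ray from a vertex of a spike
  or of $\sigma$ does not meet $\gamma$.

  We next determine the shape of $\gamma$. Traverse it from the ray at
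  $s$ to the ray at $t$, so that its inside is on the left. The
  direction angle starts at $-\pi/2$ and ends at $\pi/2$. It increases
  at every vertex except $z$, where it drops from $\theta_1$ to
  $\theta_2$, with $0<\theta_1-\theta_2<\pi$. Reflecting the system in
  the $y$-axis replaces $(\theta_1,\theta_2)$ by
  $(-\theta_2,-\theta_1)$, so we may assume that $\theta_2>-\pi/2$. We
  also have $\theta_2\leq\pi/2$, and so $\theta_1<3\pi/2$. The path of
  $\gamma$ therefore consists of
  \begin{itemize}
  \item a cup $U$, going right from $s$ to a vertex $f$;
  \item a cap $D$, going left from $f$ to $z$;
  \item a cup $V$, going right from $z$ to $t$.
  \end{itemize}
  One of $D,V$ may be a single point, but not both, so $f\neq t$. If $D$
  is not a single point, then $\gamma$ turns left at $f$ and right at
  $z$. As $\gamma$ is simple, it follows that $s<z$, and that $D$ lies
  above $U$ and $V$ lies above $D$ wherever their $x$-ranges overlap.

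  Suppose that $f<t$. Then every vertex of $\gamma$ other than $s,z,t$
  lies below one of the segments $sf$ and $zt$, and so is $p_3$ or
  $p_6$. This contradicts (i). Hence
  \[
    s<z\leq t<f .
  \]
  In particular, $s$ is the leftmost vertex of $\gamma$ and $f$ is the
  rightmost.

\begin{claim}\label{cl:left}
  The arc $\gamma$ does not contain both $p_1$ and $p_2$.
\end{claim}

\begin{proof}[Proof of Claim]
  Suppose it does. Then $s=p_1$. Since $p_2$ is not an inner vertex of
  $U$, it is the leftmost vertex of $D\cup V$, that is, $z=p_2$. Let $v$
  be its neighbor on $D$. If $v=p_3$, then $f=p_3$, because $p_2p_3$
  cannot be continued to the right as a cap. Then $\gamma$ has only
  three vertices, contrary to (i). If $v>p_3$, then $p_3$ is below the
  edge $p_2v$. By (ii) it is a vertex of $\gamma$, and being below $D$,
  it is an inner vertex of $U$. By Fact~\ref{fact:G}, its left neighbor
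  on $U$ is $p_2$. But $z$ is not on $U$.
\end{proof}

\begin{claim}\label{cl:right}
  If $\gamma$ contains $p_7$ and $p_8$, then each of its vertices other
  than $s,z,p_7,p_8$ lies below a segment joining two vertices of
  $\gamma$.
\end{claim}

\begin{proof}[Proof of Claim]
  The assertion holds for the inner vertices of $U$, so we need only
  consider $D\cup V$. We have $f=p_8$. Since $p_7$ is not an inner
  vertex of a cup, either $t=p_7$, or $t<p_7$ and $p_7$ is an inner
  vertex of $D$. If $t=p_7$, then all vertices of $D\cup V$ other than
  $z,p_7,p_8$ lie below $zt$. Otherwise, let $v$ be the left neighbor of
  $p_7$ on $D$. If $v<p_6$, then $p_6$ is below the edge $vp_7$, so by
  (ii) it is an inner vertex of $U$. Its right neighbor on $U$ would
  have to be $p_7$, which is impossible. So $v=p_6$. Since $p_6p_7$
  cannot be continued to the left as a cap, we get $z=t=p_6$, and
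  $D\cup V$ has no vertices besides $z,p_7,p_8$.
\end{proof}

  In situation (A), we have $t\leq p_7$, so none of $p_1,p_7,p_8$ is on
  a spike. Thus all three are on $\gamma$, and $s=p_1$. By
  Claim~\ref{cl:left}, $p_2$ is not on $\gamma$, so no segment joining
  two vertices of $\gamma$ passes above $p_3$. By Claim~\ref{cl:right},
  the vertices of $\gamma$ are among $p_1,z,p_6,p_7,p_8$. This leaves at
  least three points for at most two spikes, a contradiction.

  In situation (B), if $\sigma$ is to the right of $t$, then $p_1$ and
  $p_2$ are on $\gamma$, contrary to Claim~\ref{cl:left}. So $\sigma$
  consists of all points to the left of $s$. There are at most two of
  them, as $p_1p_2p_3$ is not a cup. Hence $s\leq p_3$, and $\gamma$
  contains $p_4,\ldots,p_8$. Claim~\ref{cl:right} now forces both $p_4$
  and $p_5$ to equal $z$. This contradiction completes the proof of
  Lemma~\ref{lem:arcs}.
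\end{proof}

\begin{lemma}\label{lem:lower}
Every lower cell has weight at least $8$.
\end{lemma}

\begin{proof}
  Apply $\varphi_i^{-1}$, so that the cluster is $G$ and the cut lies on
  the line $y=5$. Below this line, $\partial P$ consists of disjoint
  paths that cover $G$, each joined to the line at both ends by a
  segment, which we call a {\em leg}. By Fact~\ref{fact:pos}(a), each
  leg is steeper than every line through two points of $G$, and its
  horizontal extent is less than $1/2$. The abscissae in $G$ differ by
  at least $1$. So we may turn each leg about its point of $G$ until it
  is vertical, without creating a crossing or changing the direction of
  a turn. The two legs of a one-vertex path merge; the thin triangle
  between them contained no other path. Extending the legs to rays, we
  obtain an arc system.

  The paths divide the halfplane $y<5$ into regions that are alternately
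  exterior and interior to $P$, the unbounded one being exterior. Hence
  the reflex vertices of the system are exactly the reflex vertices of
  $P$ in the cell, and each piece in the cell has exactly one even arc
  as its outer boundary. So there are $\alpha$ pieces. There are
  $\alpha+\beta$ doors, since each path and each door has two endpoints
  on the cut. The weight of the cell is $3r+4\alpha-2(\alpha+\beta)$,
  which is at least $8$ by Lemma~\ref{lem:arcs}.
\end{proof}

\subsection{Upper Cells}

\begin{lemma}\label{lem:upper}
  The upper cells of columns $1$ and $m$ have nonnegative weight. Any
  other upper cell has weight at least $k-2$, where $k\in\{0,1,2\}$ is
  the number of guards of $S$ in it.
\end{lemma}

\begin{proof}
  The upper cells of columns $1$ and $m$ are bounded by two cuts each
  and contain no point of $S$. Their pieces are convex, and so have at
  most two doors and nonnegative weight.

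  Let $1<i<m$. In counter-clockwise order, the boundary of the upper
  cell consists of the three cuts facing $L_i$, $K_i$, and $R_i$,
  alternating with three portions of $\partial\CH(S)$. Let $Q$ be a
  piece in the cell, with $d$ doors and $r$ reflex vertices. Its
  boundary alternates between doors and $d$ subpaths of $\partial P$.
  Each subpath spans a {\em gap}, the part of the cell boundary between
  two consecutive doors of $Q$. At most three gaps contain a portion of
  $\partial\CH(S)$. Any other gap lies within a single cut, and together
  with its subpath it bounds a simple polygon outside $Q$, which we call
  a {\em notch}. A vertex of a notch farthest from the line of its cut
  is a reflex vertex of $Q$. Hence $d\leq r+3$.

  If $d\leq r+2$, then $w(Q)\geq r\geq 0$. Call $Q$ {\em full} if
  $d=r+3$; then $w(Q)=r-2$. A full piece has exactly $r$ notches, with
  one reflex vertex each. Its other three subpaths lead from one cut to
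  the next and have no reflex vertex. Every other piece in the cell
  meets the cell boundary within a single gap of $Q$, so it touches at
  most two cuts and is not full. It remains to show that $r\geq k$ for a
  full piece $Q$.

  Consider one of the three subpaths that lead from a cut to the next,
  directed counter-clockwise. Let $u$ and $v$ be the vertices of $P$
  just before and just after it. Then $(u,v)$ belongs to
  $L_i\times K_i$, $K_i\times R_i$, or $R_i\times L_i$. By
  Fact~\ref{fact:pos}(b,c), the guards in the cell are strictly to the
  left of the directed line $uv$. We claim that the subpath visits no
  guard. If it visited only one, it would turn right there. Suppose that
  it visits $g$ and then $g'$, turning left at both. Then $u,v$ are to
  the left of $gg'$, and $g,g'$ are to the left of $uv$. So $u,v,g,g'$
  is a convex quadrilateral, and its diagonals $ug$ and $g'v$ are
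  crossing edges of $P$, which is impossible.

  The three subpaths are therefore segments. The union of $Q$ and its
  notches is the part of the cell to the left of all three, and it
  contains the guards in its interior. The guards are not interior to
  $Q$, so each lies in a closed notch. Thus $k\geq 1$ implies $r\geq 1$.

  Finally, suppose that $k=2$ and $r=1$. Let $g$ be the reflex vertex
  and $g'$ the other guard. Let $u,v$ be the vertices of $P$ just before
  and just after the subpath of the only notch; both lie in the same one
  of the sets $L_i,K_i,R_i$. Either $g'$ is on this subpath, which then
  turns in opposite directions at $g$ and $g'$, or the notch is a
  triangle with apex $g$ that contains $g'$. In both cases the line
  $gg'$ separates $u$ from $v$, contrary to Fact~\ref{fact:pos}(d).
\end{proof}

\subsection{Reflexivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
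  Let $S$ consist of the $m$ clusters of $T_m$ and any $n-8m$ of its
  $2m-4$ guards. By Lemmas~\ref{lem:sum}, \ref{lem:lower},
  and~\ref{lem:upper}, every polygonalization $P$ of $S$ satisfies
  \[
    3r(P)+4\;\geq\; 8m+(n-8m)-2(m-2)\;=\;n-2m+4 .\qedhere
  \]
\end{proof}

For example, $m=4$ gives $\rho(36)\geq\ceil{28/3}=10$.

\begin{corollary}\label{cor:main}
For every $n\geq 3$, $\rho(n)\geq\floor{4n/15}$.
\end{corollary}

\begin{proof}
  Let $m=\ceil{(n+4)/10}$, so that $10m-13\leq n\leq 10m-4$. We have
  $8m\leq n$ when $32\leq n\leq 36$, when $40\leq n\leq 46$, and when
  $n\geq 48$. For these $n$, Theorem~\ref{thm:main} gives
  $\rho(n)\geq(4n-13)/15>4n/15-1$, which suffices since $\rho(n)$ is an
  integer. For $6\leq n\leq 31$ and for $n\in\{37,38,39,47\}$ we have
  $\floor{(n+2)/4}\geq\floor{4n/15}$, and \eqref{eq:old} applies. The
  cases $n\leq 5$ are trivial.
\end{proof}

We now show that these sets give no better constant. The polygon below
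zigzags between two mutually avoiding sets, in the sense of Aronov et
al.~\cite{AEG}.

\begin{theorem}\label{thm:tight}
  For $m\geq 4$, we have $(8m-4)/3\leq\rho(T_m)\leq 8m/3+6$. Thus
  $\rho(T_m)=4n/15+O(1)$, where $n=|T_m|$.
\end{theorem}

\begin{proof}
  The lower bound was shown in the proof of Theorem~\ref{thm:main}. Put
  $b=\floor{m/3}+1$ and $a=m-b$, so that $2\leq b\leq a\leq 2b-1$. Let
  $A$ consist of the first $a$ columns and $B$ of the last $b$. List
  each set column by column from left to right. Within a column, list the
  guards before the cluster in $A$ and after the cluster in $B$, taking
  both the guards and the cluster from left to right.
  Fact~\ref{fact:pos} gives:
  \begin{enumerate}
  \item[($*$)] if $u$ precedes $v$ in one list and $q$ is in the other,
    then $(u,v,q)$ is counter-clockwise.
  \end{enumerate}

  The copies of $p_1$ and $p_8$ in $B$ form a chain $H$ on the boundary
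  of $\CH(T_m)$, running from the first point of $B$ to the last. Let
  $z_1,\ldots,z_N$ be the other $N=8b-2$ points of $B$, in reverse
  order. Split the list $A$ into $4a$ blocks: divide each cluster into
  four consecutive pairs, and append the guards of column $i+1$ to the
  last pair of column $i$, for $i<a$. Each block turns left at its inner
  vertices, by Fact~\ref{fact:pos}(a,d). Since
  $4a\leq N+1\leq 10a-2=|A|$, we can subdivide these blocks into exactly
  $N+1$ nonempty blocks $F_0,\ldots,F_N$. Consider the closed tour
  \[
    F_0,\ z_1,\ F_1,\ z_2,\ \ldots,\ z_N,\ F_N,\ H .
  \]

  The edges between $A$ and $B$ connect the two lists in opposite
  orders. By ($*$), any two of them without a common endpoint are
  opposite sides of a convex quadrilateral. Also by ($*$), a line
  through $v\in A$ and a point of $B$ separates the predecessors of $v$
  from its successors. So the edges within $A$, which join consecutive
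  points, cross neither one another nor an edge between $A$ and $B$. The
  remaining edges are hull edges, and the tour is simple. By ($*$), it
  turns left at the ends of each block as well. Hence only
  $z_1,\ldots,z_N$ can be reflex, and $N\leq 8m/3+6$.
\end{proof}

\subsection{Four-Layer Point Sets}

\begin{corollary}\label{cor:layers}
  For every $n\geq 48$, there is a set $S$ of $n$ points with at most
  four layers and $\rho(S)\geq\floor{4n/15}$.
\end{corollary}

\begin{proof}
  Take the set used in Corollary~\ref{cor:main}. Peeling lower hulls
  from $G$ removes $\{p_1,p_8\}$, then $\{p_2,p_3,p_6,p_7\}$, and then
  $\{p_4,p_5\}$. By Fact~\ref{fact:pos}(a), the first three layers of
  $S$ therefore contain all clusters. The guards lie on a parabola, so
  at most one more layer remains.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the double circle is not asymptotically the worst
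case for reflexivity, and that the worst case is at least
$\floor{4n/15}$. We have not determined the growth rate of $\rho(n)$,
and we have not improved its upper bound. Three questions remain.
\begin{enumerate}
\item Is $\rho(n)=4n/15+o(n)$? By Theorem~\ref{thm:tight}, a larger
  constant would require different point sets. A natural first goal on
  the other side is $\rho(n)\leq n/3+o(n)$.
\item Does every set with three layers have reflexivity at most
  $n/4+O(1)$? The answer is yes for two layers~\cite{AFH} and no for
  four.
\item Can the constant $1/4$ be exceeded when the polygon may have
  Steiner vertices? Lemma~\ref{lem:arcs} depends on all vertices of the
  arcs belonging to $G$, so our proof does not apply to that setting.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{AAK}
E.~Ackerman, O.~Aichholzer, and B.~Keszegh.
\newblock Improved upper bounds on the reflexivity of point sets.
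\newblock {\em Comput. Geom. Theory Appl.}, 42(3):241--249, 2009.

\bibitem{AFH}
E.~M. Arkin, S.~P. Fekete, F.~Hurtado, J.~S.~B. Mitchell, M.~Noy,
V.~Sacrist\'an, and S.~Sethia.
\newblock On the reflexivity of point sets.
\newblock In {\em Discrete and Computational Geometry: The
  Goodman--Pollack Festschrift}, pages 139--156. Springer, 2003.
\newblock arXiv:cs/0210003.

\bibitem{AEG}
B.~Aronov, P.~Erd\H{o}s, W.~Goddard, D.~J. Kleitman, M.~Klugerman,
J.~Pach, and L.~J. Schulman.
\newblock Crossing families.
\newblock {\em Combinatorica}, 14:127--134, 1994.

\bibitem{CKU}
J.~Czyzowicz, E.~Kranakis, and J.~Urrutia.
\newblock Guarding the convex subsets of a point set.
\newblock In {\em Proc. 12th Canad. Conf. Comput. Geom.}, 2000.

\bibitem{HN}
F.~Hurtado and M.~Noy.
\newblock Counting triangulations of almost-convex polygons.
\newblock {\em Ars Combin.}, 45:169--179, 1997.

\bibitem{KM}
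M.~Katchalski and A.~Meir.
\newblock On empty triangles determined by points in the plane.
\newblock {\em Acta Math. Hungar.}, 51:323--328, 1988.

\end{thebibliography}

\end{document}
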